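\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{setting}[theorem]{Setting}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathsf D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\sL}{\mathscr L}
\newcommand{\sY}{\mathscr Y}
\newcommand{\unif}{\mathfrak r}
\newcommand{\cost}{\mathfrak C}
\newcommand{\eps}{\varepsilon}
\newcommand{\bt}{\mathbf t}
\newcommand{\br}{\mathbf r}
\newcommand{\bX}{\mathbf X}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\newcommand{\bH}{\mathbf H}
\newcommand{\bV}{\mathbf V}
\newcommand{\bcX}{\boldsymbol{\mathcal X}}
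\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bzeta}{\boldsymbol\zeta}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\bkappa}{\boldsymbol\kappa}
\newcommand{\pn}[1]{[\![#1]\!]}

\title{A short proof of the complexity bound for multilevel Picard\\
approximations of decoupled forward-backward\\
stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hutzenthaler and Nguyen showed that a multilevel Picard method approximates
solution paths of decoupled forward-backward stochastic differential equations
with accuracy $\eps$ at a cost of order $\eps^{-2-\delta}$ times a polynomial in
the dimension. Their proof rests on second-order regularity of the associated
PDE solution and on error analyses in several weighted norms. This article gives
a short self-contained proof which needs neither. We evaluate the approximation
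and the exact solution at different random points, and we use a norm on pairs of
random variables for which a single induction controls both the error and its
increments. The printed statement of the theorem needs three corrections, all
implicit in its original proof, and we show that none of them can be omitted.
\end{abstract}

\tableofcontents
{\renewcommand{\thefootnote}{}
\footnotetext{\emph{Key words and phrases:} backward stochastic differential
equation, multilevel Picard approximation, Euler approximation, curse of
dimensionality.}
\footnotetext{\emph{AMS subject classification:} 65C30, 65C05, 60H35.}}

\section{Introduction}

Backward stochastic differential equations (BSDEs) describe prices of derivatives,
values of control problems, and solutions of semilinear partial differential
equations (PDEs); see, e.g., \cite{PP92} for the last connection. In such
applications the driving noise often has many components. One therefore wants
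approximation methods whose cost is polynomial in the dimension $d$ and in the
reciprocal of the accuracy $\eps$.

For point values of semilinear PDEs this is achieved by the multilevel Picard
(MLP) approximations of \cite{EHJK,HJKNW}; see, e.g., \cite{GJW,HJKN20,HJKP,NNW}
for extensions. By combining them with the multilevel interpolation of Heinrich
\cite{Hei}, the article \cite{HJKN23} approximated whole solution paths of BSDEs
whose forward process can be sampled exactly. Hutzenthaler and Nguyen \cite{HN22}
then treated decoupled forward-backward equations (FBSDEs) whose forward process
has to be discretized. Their proof, the only one we know, consists of a
second-order regularity estimate for the PDE solution, an $L^p$-analysis of the
MLP approximations, and a further analysis in weighted temporal-spatial H\"older
norms. It also imports the H\"older convergence of Euler approximations from
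\cite{HN21}, a Gronwall-type lemma from \cite{HJKN20}, regularity and multigrid
lemmas from \cite{HJKN23}, and a theorem of Kolmogorov--Chentsov type from
\cite{CHJNW}.

We prove the result of \cite{HN22} without citing any of these results. The only
external inputs are textbook facts on Lipschitz stochastic differential equations
(SDEs) and the martingale inequalities \eqref{bdg} and \eqref{mz}. Three
observations shorten the argument.
\begin{enumerate}[(i)]
\item We compare the MLP approximation $U(t,\xi)$ with the PDE solution
$u(t,\zeta)$, where $\xi$ has been propagated through the recursion by Euler
steps and $\zeta$ by the exact flow. Thus $u$ is never evaluated at an Euler
approximation, and its second-order regularity is not needed.
\item The inputs $\xi,\zeta$ are random variables, and one number measures their
quality. This number may grow by a dimension-free factor at every level of the
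recursion, because a loss of $C^n$ over $n$ levels is harmless. Hence no Lyapunov
functions or weighted suprema over $\R^d$ occur.
\item For a suitably scaled norm on pairs of random variables, the coefficients
are Lipschitz continuous at the exact solution. The usual Lipschitz arguments,
run in this norm, give the error and the increments of the error at once.
\end{enumerate}

We now state the result. The scheme \eqref{euler}--\eqref{Y} is that of
\cite[Theorem~1.1]{HN22} in shorter notation. We write $|\cdot|$ for Euclidean and
Frobenius norms and for the operator norms they induce on derivatives. For
$N\in\N=\{1,2,\ldots\}$ we denote by $\lfloor v\rfloor_N$ the largest multiple of
$T/N$ not exceeding $v$, and by $\sL_N$ the piecewise affine interpolation at the
nodes $0,T/N,\ldots,T$.

\begin{theorem}\label{main}
Let $T,c,\delta\in(0,\infty)$, $q\in[2,\infty)$, $\Theta=\bigcup_{n\in\N}\Z^n$.
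For $d\in\N$ let $f_d\in C^2(\R,\R)$, $g_d\in C^2(\R^d,\R)$,
$\mu_d\in C^2(\R^d,\R^d)$, $\sigma_d\in C^2(\R^d,\R^{d\times d})$ satisfy
everywhere
\begin{gather}
\max\{|f_d'|,|f_d''|,|\D\mu_d|,|\D\sigma_d|\}\le c,\qquad
|Tf_d(0)|+|\mu_d(0)|+|\sigma_d(0)|\le cd^c,\\
\max\{|g_d(0)|,|\D g_d|,|\D^2g_d|,|\D^2\mu_d|,|\D^2\sigma_d|\}\le cd^c.
\end{gather}
On a filtered probability space $(\Omega,\mathcal F,\mathbb P,(\F_t)_{t\in[0,T]})$
with the usual conditions let $W^{d,\theta}$ be standard $d$-dimensional
$(\F_t)$-Brownian motions and let $\unif^\theta$ be uniform on $[0,1]$, where
$d\in\N$, $\theta\in\Theta$, and assume that all of these are independent. Put
$R^\theta_t=t+(T-t)\unif^\theta$. For $N\in\N$, $x\in\R^d$, $0\le t\le r\le T$
define the Euler approximations by
\begin{equation}\label{euler}
\cX^{d,N,\theta,x}_{t,r}=x
+\int_t^r\mu_d\bigl(\cX^{d,N,\theta,x}_{t,t\vee\lfloor v\rfloor_N}\bigr)\,dv
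+\int_t^r\sigma_d\bigl(\cX^{d,N,\theta,x}_{t,t\vee\lfloor v\rfloor_N}\bigr)\,dW^{d,\theta}_v .
\end{equation}
For $m\in\N$, $n\in\N_0$, $\theta,\nu\in\Theta$ put $P^{d,\theta,\nu}_{-1,m}=0$ and
define recursively (so that $U^{d,\theta}_{0,m}=0$)
\begin{align}
U^{d,\theta}_{n,m}(t,x)&=\sum_{\ell=0}^{n-1}\frac1{m^{n-\ell}}\sum_{i=1}^{m^{n-\ell}}
\Bigl[P^{d,(\theta,\ell,i),(\theta,\ell,i)}_{\ell,m}(t,x)
-P^{d,(\theta,\ell,i),(\theta,\ell,-i)}_{\ell-1,m}(t,x)\Bigr],\label{U}\\
P^{d,\theta,\nu}_{n,m}(t,x)&=g_d\bigl(\cX^{d,m^n,\theta,x}_{t,T}\bigr)
+(T-t)f_d\Bigl(U^{d,\nu}_{n,m}\bigl(R^\theta_t,\cX^{d,m^n,\theta,x}_{t,R^\theta_t}\bigr)\Bigr).
\label{P}
\end{align}
For $d,n,m\in\N$ put
\begin{equation}\label{Y}
\sY^{d,n,m}=\sum_{\ell=0}^{n-1}\bigl(\sL_{m^{\ell+1}}-\mathbf 1_\N(\ell)\sL_{m^\ell}\bigr)
\Bigl[t\mapsto U^{d,\ell}_{n-\ell,m}\bigl(t,\cX^{d,m^n,0,0}_{0,t}\bigr)\Bigr],
\end{equation}
and let $\cost_{d,n,m}$ count the scalar random variables and the evaluations of
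$f_d,g_d,\mu_d,\sigma_d$ which the scheme uses for one realization of
$(\sY^{d,n,m}_{kT/m^n})_{0\le k\le m^n}$ (see \eqref{cost1}--\eqref{cost2}). Let
$M\colon\N\to\N$ satisfy $M(n)-\sqrt{\log n}\in[0,1]$ for all $n$. Let $X^d,Y^d$
be continuous adapted processes and $Z^d$ a predictable process with
$\int_0^T\E[|Y^d_s|+|Z^d_s|^2]\,ds<\infty$ and, a.s.\ for every $t\in[0,T]$,
\begin{align}
X^d_t&=\int_0^t\mu_d(X^d_s)\,ds+\int_0^t\sigma_d(X^d_s)\,dW^{d,0}_s,\label{sde}\\
Y^d_t&=g_d(X^d_T)+\int_t^Tf_d(Y^d_s)\,ds-\int_t^T(Z^d_s)^{\top}dW^{d,0}_s.\label{bsde}
\end{align}
Then there are $\gamma\in(0,\infty)$ and $\mathsf n\colon\N\times(0,1)\to\N$ such
that all $d\in\N$, $\eps\in(0,1)$, and $n\ge\mathsf n(d,\eps)$ satisfy
\begin{equation}\label{claim}
\Bigl(\E\Bigl[\sup_{t\in[0,T]}\bigl|\sY^{d,n,M(n)}_t-Y^d_t\bigr|^q\Bigr]\Bigr)^{1/q}<\eps
\qquad\text{and}\qquad
\eps^{2+\delta}\,\cost_{d,\mathsf n(d,\eps),M(\mathsf n(d,\eps))}\le\gamma d^\gamma .
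\end{equation}
\end{theorem}

For $q=2$ this is \cite[Theorem~1.1]{HN22}, read for the continuous versions of
$X^d,Y^d$, with three corrections.
\begin{enumerate}[(a)]
\item The cost is bounded at $n=\mathsf n(d,\eps)$ rather than for all larger $n$.
\item The bound $|g_d(0)|\le cd^c$ is assumed.
\item The first derivatives of $\mu_d,\sigma_d$ are bounded by $c$ rather than by
$cd^c$.
\end{enumerate}
The theorem is deduced in \cite{HN22} from Corollary~5.2 of that article, which
assumes (c) and a polynomial bound as in (b), and whose proof estimates the cost
as in (a). Section~\ref{sec6} shows that the statement is false if any one of the
corrections is omitted. That corollary also assumes that the PDE has a
$C^{1,2}$-solution, which we do not need.

Let us explain what has to be shown. We have $Y_t=u(t,X_t)$, and the operator
$\sL_{m^{\ell+1}}-\sL_{m^\ell}$ in \eqref{Y} only sees increments over times of
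length at most $Tm^{-\ell}$. Suppose that the increment of the error of
$U_{k,m}$ between the times $t<t'$ is of order $m^{-k/2}\sqrt{t'-t}$. Then every
summand of \eqref{Y} contributes an error of order $m^{-n/2}$, at a cost of order
$m^n$. An increment involves only two evaluations of the algorithm, and so we
follow just these two through the recursion.

Several ingredients come from earlier work. The splitting of the MLP error into
a telescoping bias and Monte Carlo fluctuations is that of \cite{HJKNW}, in the
$L^p$-form of \cite{HJKP,HN22}. Errors at random points, with the same point in
$U$ and $u$, are used in \cite{HJKNW,GJW}. The four-point inequality behind
Lemma~\ref{comp} is also central in \cite{HJKN23,HN21,HN22}.
Proposition~\ref{step} is a variant for random initial values of
\cite[Theorem~3.2(v)--(vi)]{HN21}, which likewise combines that inequality with
Gronwall's lemma. The exponential weight in Theorem~\ref{mlp} is the classical
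device of Bielecki \cite{Bie}. The multigrid step and the cost analysis follow
\cite{Hei,HJKN23,HN22}.

Section~\ref{sec2} collects classical first-order estimates.
Section~\ref{sec3} introduces the norm on pairs and analyzes Euler approximations
in it, and Section~\ref{sec4} does the same for MLP approximations.
Theorem~\ref{main} is proved in Section~\ref{sec5}. The counterexamples in
Section~\ref{sec6} are not used in the proof.

\section{First-order regularity of SDEs and of stochastic fixed-point equations}
\label{sec2}

The two lemmas of this section are well known. We prove them to exhibit the
dependence on the dimension, which enters only through the number $b$ below.

\begin{setting}\label{set1}
Let $d\in\N$, $T,c\in(0,\infty)$, $b\in[1,\infty)$, $p\in[2,\infty)$. Consider
$C^2$-coefficients $f,g,\mu,\sigma$ and the objects in \eqref{euler}--\eqref{bsde},
with the index $d$ omitted. Put $a=(\mu,\sigma)\colon\R^d\to\R^{d\times(1+d)}$ and
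$B^\theta_t=(t,W^\theta_t)$, and assume that
\begin{equation}
\max\{|f'|,|f''|,|\D a|\}\le c,\qquad
\max\{|f(0)|,|g(0)|,|a(0)|,|\D g|,|\D^2g|,|\D^2a|\}\le b .
\end{equation}
Let $X^{\theta,x}_{t,r}$ be the solution of
$X^{\theta,x}_{t,r}=x+\int_t^ra(X^{\theta,x}_{t,v})\,dB^\theta_v$ which is
continuous in $(t,r,x)$. Write $\|\xi\|_s=(\E[|\xi|^s])^{1/s}$, and write
$x\lesssim y$ if $x\le Cy$ for a constant $C$ which depends only on $T,c,p$.
\end{setting}

For Lipschitz coefficients such a solution exists, is unique, has all moments,
and has the Markov property; see, e.g., \cite[Chapters~3--4]{Kun}. In particular,
$X_t=X^{0,0}_{0,t}$. Substituting for $x$ a random variable in $L^{2p}$ which is
independent of $W^\theta$ gives the solution with that initial value, and this
solution is bounded in $L^{2p}$. The same holds for \eqref{euler}.

We use two inequalities for $s\in\{p,2p\}$. The Burkholder--Davis--Gundy
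inequality in Hilbert spaces \cite[Theorem~4.37]{DZ}, with the Cauchy--Schwarz
inequality for the drift, gives for progressively measurable
$\R^{d\times(1+d)}$-valued $H$ that
\begin{equation}\label{bdg}
\Bigl\|\sup_{w\in[t,r]}\Bigl|\int_t^wH_v\,dB^\theta_v\Bigr|\Bigr\|_s^2
\lesssim\int_t^r\|H_v\|_s^2\,dv .
\end{equation}
By \cite[Theorem~2.1]{Rio}, real martingale differences $\chi_1,\ldots,\chi_J$ satisfy
\begin{equation}\label{mz}
\|\chi_1+\dots+\chi_J\|_s^2\le(s-1)\bigl(\|\chi_1\|_s^2+\dots+\|\chi_J\|_s^2\bigr).
\end{equation}

\begin{lemma}\label{sdelem}
Assume Setting~\ref{set1}. Let $\theta\in\Theta$, $N\in\N$, $t\in[0,T]$,
$t',r\in[t,T]$, $r'\in[r\vee t',T]$, let $(\xi,\zeta,\zeta')$ be a triple of
$\R^d$-valued random variables in $L^{2p}$ which is independent of $W^\theta$, and
put $z=b+\|\zeta\|_{2p}$. Then
\begin{enumerate}[(i)]
\item $\|X^{\theta,\zeta}_{t,r}\|_{2p}\lesssim z$ and
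$\bigl\|\sup_{v\in[r,r']}|X^{\theta,\zeta}_{t,v}-X^{\theta,\zeta}_{t,r}|\bigr\|_{2p}
\lesssim z\sqrt{r'-r}$,
\item $\|X^{\theta,\zeta}_{t,r}-X^{\theta,\zeta'}_{t',r'}\|_{2p}
\lesssim\|\zeta-\zeta'\|_{2p}+z(\sqrt{t'-t}+\sqrt{r'-r})$, and
\item $\|\cX^{N,\theta,\xi}_{t,t\vee\lfloor r\rfloor_N}-X^{\theta,\zeta}_{t,r}\|_{2p}
\lesssim\|\xi-\zeta\|_{2p}+zN^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{sdelem}]
By \eqref{bdg} and $|a(x)|\le b+c|x|$, the function
$\psi(r)=\|X^{\theta,\zeta}_{t,r}\|_{2p}^2$ satisfies
$\psi(r)\lesssim z^2+\int_t^r\psi$. Gronwall's lemma gives the first bound in (i),
and then \eqref{bdg} gives the second.

Next, $\psi(v)=\|X^{\theta,\zeta}_{t,v}-X^{\theta,\zeta'}_{t',v}\|_{2p}^2$
satisfies $\psi(v)\lesssim\psi(t')+\int_{t'}^v\psi$, so that
$\psi(r')\lesssim\psi(t')$. This and (i), applied on $[t,t']$ and on $[r,r']$,
prove (ii).

Finally, let $\psi(r)$ be the square of the left-hand side of (iii). Inserting
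$X^{\theta,\zeta}_{t,t\vee\lfloor r\rfloor_N}$ and using \eqref{bdg} and (i) we get
$\psi(r)\lesssim\|\xi-\zeta\|_{2p}^2+z^2/N+\int_t^r\psi$. Gronwall's lemma
proves (iii).
\end{proof}

\begin{lemma}\label{ulem}
Assume Setting~\ref{set1}. Then there is $u\in C([0,T]\times\R^d,\R)$ such that
for all $0\le t\le t'\le T$ and $x,x'\in\R^d$
\begin{enumerate}[(i)]
\item $u(t,x)=\E\bigl[g(X^{0,x}_{t,T})+\int_t^Tf(u(r,X^{0,x}_{t,r}))\,dr\bigr]$,
\item $|u(t,x)|\lesssim b(b+|x|)$ and
$|u(t,x)-u(t',x')|\lesssim b\bigl(|x-x'|+(b+|x|)\sqrt{t'-t}\bigr)$, and
\item a.s.\ $Y_s=u(s,X_s)$ for all $s\in[0,T]$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{ulem}]
By Lemma~\ref{sdelem} there is $C\lesssim1$ with
$\E[b+|X^{0,x}_{t,r}|]\le C(b+|x|)$ and
$\E|X^{0,x}_{t,r}-X^{0,x'}_{t,r}|\le C|x-x'|$. Let $u_0=0$, and let $u_{k+1}$ be
the right-hand side of (i) with $u_k$ in place of $u$. Induction shows
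\begin{align*}
|u_{k+1}(t,x)-u_k(t,x)|&\le(C+T)\,b(b+|x|)\,(cC(T-t))^k/k!,\\
|u_k(t,x)-u_k(t,x')|&\le Cb\,e^{cC(T-t)}|x-x'| .
\end{align*}
Hence $u_k$ converges to a measurable $u$ which satisfies the first bound in (ii),
has a spatial Lipschitz constant $\lesssim b$, and solves (i) by dominated
convergence. Subtracting the equations for $u(t,x)$ and $u(t',x')$ now gives
\[
|u(t,x)-u(t',x')|\lesssim b(b+|x|)(t'-t)
+b\sup_{r\in[t',T]}\E|X^{0,x}_{t,r}-X^{0,x'}_{t',r}|,
\]
and Lemma~\ref{sdelem}(ii) completes the proof of (ii). By the Markov property,
$u(t,X_t)$ is the conditional expectation of $g(X_T)+\int_t^Tf(u(r,X_r))\,dr$ given
$\F_t$. By \eqref{bsde}, $Y_t$ is that of $g(X_T)+\int_t^Tf(Y_r)\,dr$. The
integrable function $\psi(t)=\E|Y_t-u(t,X_t)|$ thus satisfies
$\psi(t)\le c\int_t^T\psi$, so it vanishes. This and continuity prove (iii).
\end{proof}

\section{Error estimates for Euler approximations in a norm on pairs}
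\label{sec3}

In this section we define the norm \eqref{norm} and the number \eqref{S}, which
measures the quality of an approximate pair of inputs $\bxi$ relative to an exact
pair $\bzeta$. Proposition~\ref{step} shows that this number grows at most by a
constant factor when $\bxi$ follows the Euler scheme and $\bzeta$ follows the SDE.

\begin{setting}\label{set2}
Assume Setting~\ref{set1}, let $\eta\in(0,T]$, $A\in[1,\infty)$, and put
$\rho=bA\sqrt\eta$. Bold letters denote pairs, such as $\bxi=(\xi,\xi')$, and all
operations and inequalities are understood componentwise. For example,
$u(\bt,\bzeta)=(u(t,\zeta),u(t',\zeta'))$. A \emph{time pair} is a pair
$\bt=(t,t')\in[0,T]^2$ with $0\le t'-t\le\eta$, and a single time $v$ is
identified with $(v,v)$. For pairs of random variables and $N\in\N$ put
\begin{gather}
\pn{\bxi}=\max\bigl\{\|\xi\|_{2p},\ \|\xi'\|_{2p},\ \rho^{-1}\|\xi-\xi'\|_p\bigr\},
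\label{norm}\\
S_N(\bxi,\bzeta)=b+\|\zeta\|_{2p}+\|\zeta'\|_{2p}
+\eta^{-1/2}\|\zeta-\zeta'\|_{2p}+\sqrt N\,\pn{\bxi-\bzeta}.\label{S}
\end{gather}
\end{setting}

Note that $\rho\ge\sqrt\eta$ and that $S_N$ is non-decreasing in $N$. The
constants in $\lesssim$ do not depend on $\eta$ or $A$. Inequalities for linear
operations pass to $\pn{\cdot}$ by applying them to both components and to their
difference. Thus conditional expectations contract $\pn{\cdot}$, and \eqref{bdg}
gives for every interval $I\subseteq[0,T]$ that
\begin{equation}\label{pbdg}
\pn{\textstyle\int_I\bH_v\,dB^\theta_v}^2\lesssim\int_I\pn{\bH_v}^2\,dv .
\end{equation}
The next lemma treats nonlinear operations. Second derivatives enter the proof
only through it.

\begin{lemma}\label{comp}
Assume Setting~\ref{set2}, let $F$ be a $C^2$-map between Euclidean spaces with
$|\D F|\le L_1$ and $|\D^2F|\le L_2$, and let $\bxi,\bzeta$ be pairs in $L^{2p}$.
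Then $\pn{F(\bzeta)}\le|F(0)|+L_1\pn{\bzeta}$ and
\[
\pn{F(\bxi)-F(\bzeta)}\le\bigl(L_1+L_2\,\rho^{-1}\|\zeta-\zeta'\|_{2p}\bigr)\pn{\bxi-\bzeta}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{comp}]
Lipschitz continuity gives the first claim and the two $L^{2p}$-bounds in the
second. For points $x,y,x',y'$ and $h=x'-y'$ we have
\[
F(x)-F(y)-F(x')+F(y')=F(x)-F(y+h)+\int_0^1\bigl(\D F(y+vh)-\D F(y'+vh)\bigr)h\,dv .
\]
The norm of the right-hand side is at most
$L_1|(x-y)-(x'-y')|+L_2|y-y'||x'-y'|$. Inserting $\bxi,\bzeta$ and applying
H\"older's inequality gives the remaining $L^p$-bound.
\end{proof}

\begin{proposition}\label{step}
There is $K\in[1,\infty)$, depending only on $T,c,p$, such that the following
holds in Setting~\ref{set2}. If $\theta\in\Theta$, $N\in\N$, if $\bt\le\br$ are
time pairs, and if $(\bxi,\bzeta)$ is independent of $W^\theta$ and satisfies
$S_N(\bxi,\bzeta)\le A$, then
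\[
S_N\bigl(\cX^{N,\theta,\bxi}_{\bt,\br},X^{\theta,\bzeta}_{\bt,\br}\bigr)
\le K\,S_N(\bxi,\bzeta).
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{step}]
Abbreviate $S=S_N(\bxi,\bzeta)$,
$\bX_{\br}=(X_r,X'_{r'})=X^{\theta,\bzeta}_{\bt,\br}$,
$\bcX_{\br}=\cX^{N,\theta,\bxi}_{\bt,\br}$, and $\bE_{\br}=\bcX_{\br}-\bX_{\br}$.
Lemma~\ref{sdelem}(i)--(ii) shows for all time pairs $\br\ge\bt$ that
\begin{equation}\label{exact}
\|X_r\|_{2p}+\|X'_{r'}\|_{2p}+\eta^{-1/2}\|X_r-X'_{r'}\|_{2p}\lesssim S,
\qquad\text{hence}\qquad\pn{\bX_{\br}}+\pn{a(\bX_{\br})}\lesssim S .
\end{equation}
It therefore suffices to prove $\pn{\bE_{\br}}^2\lesssim S^2/N$.

Let $\bkappa(v)=(t\vee\lfloor v\rfloor_N,\,t'\vee\lfloor v\rfloor_N)$, which is a
time pair with $\bkappa(v)\ge\bt$. Put $H_v=a(\cX_{\kappa(v)})-a(X_v)$ for
$v\ge t$ and $H'_v=a(\cX'_{\kappa'(v)})-a(X'_v)$ for $v\ge t'$. Then, with
Lemma~\ref{sdelem}(iii) for the bounds,
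\begin{equation}\label{H}
\bE_{\br}=\bxi-\bzeta+\Bigl(\int_t^rH_v\,dB^\theta_v,\int_{t'}^{r'}H'_v\,dB^\theta_v\Bigr),
\qquad\|H_v\|_{2p},\ \|H'_v\|_{2p}\lesssim SN^{-1/2}.
\end{equation}
Both integrals contain the interval $I=[t',r]$, which is empty if $r<t'$. Outside
$I$ each of them runs over an interval of length at most $\eta$. By \eqref{bdg}
these two remainders have $L^{2p}$-norms $\lesssim\sqrt\eta\,SN^{-1/2}$. Since
$\sqrt\eta\le\min\{\sqrt T,\rho\}$, they form a pair of norm $\lesssim SN^{-1/2}$.
This and \eqref{pbdg} show
\begin{equation}\label{E}
\pn{\bE_{\br}}^2\lesssim\frac{S^2}N+\int_I\pn{\bH_v}^2\,dv .
\end{equation}
Let $v\in[t',T]$. By \eqref{exact} and $S\le A$ we have
$b\|X_v-X'_v\|_{2p}\lesssim\rho$. Lemma~\ref{comp} with $F=a$ thus yields
\begin{equation}\label{Hv}
\pn{\bH_v}\lesssim\pn{\bcX_{\bkappa(v)}-\bX_v}
\le\pn{\bE_{\bkappa(v)}}+\pn{\bX_v-\bX_{\bkappa(v)}} .
\end{equation}
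The last term is always $\lesssim S$ by \eqref{exact}. If $v\ge t'+T/N$, then both
components of $\bkappa(v)$ equal $\lfloor v\rfloor_N$, so that
$\bX_v-\bX_{\bkappa(v)}=\int_{\lfloor v\rfloor_N}^va(\bX_w)\,dB^\theta_w$, and the
last term is $\lesssim SN^{-1/2}$ by \eqref{pbdg} and \eqref{exact}. The integral
of its square over $[t',T]$ is therefore $\lesssim S^2/N$.

For $v\in[t,T]$ let $\psi(v)$ be the supremum of $\pn{\bE_{\br}}^2$ over all time
pairs $\br\ge\bt$ with $r\le v$. This function is non-decreasing, and it is finite
by \eqref{H} and \eqref{bdg}. Now \eqref{E} and \eqref{Hv} give
$\psi(v)\lesssim S^2/N+\int_t^v\psi$, and Gronwall's lemma finishes the proof.
\end{proof}

\section{Error estimates for MLP approximations with perturbed inputs}
\label{sec4}

This section contains the induction over the MLP recursion. For $\theta\in\Theta$
let $\cG_\theta$ be the $\sigma$-algebra generated by $W^{(\theta,\nu)}$ and
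$\unif^{(\theta,\nu)}$, $\nu\in\Theta$. By induction, \eqref{U}--\eqref{P} express
$U^\theta_{k,m}(t,x)$ as a measurable function of $(t,x)$ and of these generators,
and the function is the same for every $\theta$. From now on $u$ is the function
from Lemma~\ref{ulem} and $K$ is the constant from Proposition~\ref{step}.

\begin{theorem}\label{mlp}
There is $\Lambda\in[2,\infty)$, depending only on $T,c,p$, such that the following
holds in Setting~\ref{set2}. If $k\in\N_0$, $m\in\N$, $\theta\in\Theta$, if $\bt$
is a time pair, and if $(\bxi,\bzeta)$ is independent of $\cG_\theta$ and satisfies
$S_{m^k}(\bxi,\bzeta)\le K^{-k-1}A$, then
\begin{equation}\label{mlpbound}
\pn{U^\theta_{k,m}(\bt,\bxi)-u(\bt,\bzeta)}\le bA\,\Lambda^{k+1}m^{(1-k)/2}e^{m^p(T-t)} .
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{mlp}]
Let $k\in\N_0$, and assume that the assertion holds at all levels
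$0,\ldots,k-1$, which is no assumption if $k=0$. The constants in $\lesssim$ will
depend neither on $k$ nor on $\Lambda\ge2$, and we choose $\Lambda$ at the end.

Let $\ell\in\N_0$, $i\in\N$, $\vartheta=(\theta,\ell,i)$, and
$\nu\in\{(\theta,\ell,i),(\theta,\ell,-i)\}$. Then $(\bxi,\bzeta)$, $W^\vartheta$,
$\unif^\vartheta$, and $\cG_\nu$ are independent. For time pairs $\br\ge\bt$ write
\[
\bcX^j_{\br}=\cX^{m^j,\vartheta,\bxi}_{\bt,\br},\qquad
\bX_{\br}=X^{\vartheta,\bzeta}_{\bt,\br},\qquad
\bV_{\br}=u(\br,\bX_{\br}),\qquad
\mathbf R=\bt+(T-\bt)\unif^\vartheta .
\]
Since $R'-R=(1-\unif^\vartheta)(t'-t)$, all values of $\mathbf R$ are time pairs
with $\mathbf R\ge\bt$. We compare the samples in \eqref{U} with an exact sample.
For $j\in\{-1,\ldots,k-1\}$ we claim that
\begin{equation}\label{D}
\begin{gathered}
\bD^{\vartheta,\nu}_j:=P^{\vartheta,\nu}_{j,m}(\bt,\bxi)
-\bigl[g(\bX_T)+(T-\bt)f(\bV_{\mathbf R})\bigr]\\
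\text{satisfies}\qquad
\pn{\bD^{\vartheta,\nu}_j}\lesssim\Delta_j:=bA\,\Lambda^{j+1}m^{-j/2}e^{m^p(T-t)} .
\end{gathered}
\end{equation}

\emph{Step 1: deterministic times.} Proposition~\ref{step} and the monotonicity of
$S_N$ show for $0\le j\le k$ and all time pairs $\br\ge\bt$ that
\begin{equation}\label{inherit}
S_{m^j}(\bcX^j_{\br},\bX_{\br})\le K\,S_{m^k}(\bxi,\bzeta)\le K^{-k}A\le A .
\end{equation}
This and Lemma~\ref{ulem}(ii) give
\[
\pn{\bX_{\br}}\le A,\qquad b\|X_r-X'_{r'}\|_{2p}\le\rho,\qquad
\pn{\bV_{\br}}\lesssim bA,\qquad\|V_r-V'_{r'}\|_{2p}\lesssim\rho .
\]
Let $0\le j<k$. The input $(\bcX^j_{\br},\bX_{\br})$ is independent of $\cG_\nu$,
and by \eqref{inherit} it satisfies the hypothesis of the theorem at level $j$.
Lemma~\ref{comp}, \eqref{inherit}, and the induction hypothesis therefore yield
\begin{gather}
\pn{g(\bX_T)}+\pn{f(\bV_{\br})}\lesssim bA,\qquad
\pn{g(\bcX^j_T)-g(\bX_T)}\lesssim bA\,m^{-j/2},\label{gterm}\\
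\pn{f(U^\nu_{j,m}(\br,\bcX^j_{\br}))-f(\bV_{\br})}
\lesssim bA\,\Lambda^{j+1}m^{(1-j)/2}e^{m^p(T-r)} .\label{fterm}
\end{gather}
The first bound in \eqref{gterm} does not involve $j$ and also holds if $k=0$.

\emph{Step 2: the random time gains a factor $m^{-1/2}$.} Let $\bphi_{\br}$ be a
measurable family of pairs which is independent of $\unif^\vartheta$ and satisfies
$\pn{\bphi_{\br}}\le\alpha e^{m^p(T-r)}$ for all time pairs $\br\ge\bt$. We have
$(T-t)\phi-(T-t')\phi'=(T-t)(\phi-\phi')+(t'-t)\phi'$ and
$t'-t\le\rho\sqrt{T-t}$. Hence multiplication by $T-\bt$ has norm
$\lesssim\sqrt{T-t}\lesssim(T-t)^{1/(2p)}$ with respect to $\pn{\cdot}$. Fubini's
theorem, with Jensen's inequality for the $L^p$-part of \eqref{norm}, bounds
$\pn{\bphi_{\mathbf R}}^{2p}$ by $\int_0^1\pn{\bphi_{\bt+(T-\bt)v}}^{2p}\,dv$.
Substituting $r=t+(T-t)v$ we obtain
\begin{equation}\label{gain}
\pn{(T-\bt)\bphi_{\mathbf R}}
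\lesssim\alpha\Bigl(\int_t^Te^{2pm^p(T-r)}\,dr\Bigr)^{1/(2p)}
\le\alpha\,m^{-1/2}e^{m^p(T-t)} .
\end{equation}
For $j=-1$ the claim \eqref{D} follows from \eqref{gain} and the first bound in
\eqref{gterm}. For $j\ge0$ it follows from \eqref{gain}, \eqref{fterm}, and the
second bound in \eqref{gterm}.

\emph{Step 3: summation over the levels.} The conditional mean
$\bar\bD_j=\E[\bD^{\vartheta,\nu}_j\mid\bxi,\bzeta]$ does not depend on
$\vartheta,\nu$, and $\bar\bD_{-1}=-u(\bt,\bzeta)$ by Lemma~\ref{ulem}(i). The
bracket in \eqref{U}, evaluated at $(\bt,\bxi)$, equals
\[
\mathbf G_{\ell,i}=\bD_\ell^{(\theta,\ell,i),(\theta,\ell,i)}
-\bD_{\ell-1}^{(\theta,\ell,i),(\theta,\ell,-i)},
\]
because the exact sample cancels. The conditional means
$\bar\bD_\ell-\bar\bD_{\ell-1}$ telescope, so that
\[
U^\theta_{k,m}(\bt,\bxi)-u(\bt,\bzeta)=\bar\bD_{k-1}
+\sum_{\ell=0}^{k-1}\frac1{m^{k-\ell}}\sum_{i=1}^{m^{k-\ell}}
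\bigl(\mathbf G_{\ell,i}-\E[\mathbf G_{\ell,i}\mid\bxi,\bzeta]\bigr).
\]
Different $i$ use disjoint sets of generators of $\cG_\theta$. The terms of each
inner sum are thus independent and centered given $(\bxi,\bzeta)$, and hence they
are martingale differences. We apply \eqref{mz} to both components and to their
difference. Together with \eqref{D} and $\Lambda\ge2$ this gives
\begin{align*}
\pn{U^\theta_{k,m}(\bt,\bxi)-u(\bt,\bzeta)}
&\lesssim\Delta_{k-1}+\sum_{\ell=0}^{k-1}m^{(\ell-k)/2}(\Delta_\ell+\Delta_{\ell-1})\\
&\lesssim\sum_{j=-1}^{k-1}m^{(j+1-k)/2}\Delta_j
\le2\,bA\,\Lambda^km^{(1-k)/2}e^{m^p(T-t)} .
\end{align*}
The total constant depends only on $T,c,p$. Choosing $\Lambda\ge2$ at least as
large as this constant proves \eqref{mlpbound} and closes the induction.
\end{proof}

\section{Error and cost estimates for the approximation of FBSDE paths}
\label{sec5}

We first deduce from Theorem~\ref{mlp} an error bound for \eqref{Y} which holds for
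all $n$ and $m$. Theorem~\ref{main} then follows by comparing this bound with the
cost.

\begin{theorem}\label{path}
Assume Setting~\ref{set1}. Then there is $C\in[1,\infty)$, depending only on
$T,c,p$, such that all $n,m\in\N$ satisfy
\[
\Bigl\|\sup_{t\in[0,T]}|\sY^{n,m}_t-Y_t|\Bigr\|_p
\le b^4\,C^n\sqrt m\,e^{Tm^p}m^{-n(1/2-1/p)} .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{path}]
Put $N=m^n$, $A=K^{n+2}b$, $\Gamma=(bA)^2\Lambda^{n+1}\sqrt m\,e^{Tm^p}$, and
$E_\ell(t)=U^\ell_{n-\ell,m}(t,\cX^{N,0,0}_{0,t})-Y_t$ for $0\le\ell<n$. Fix
$0\le t<t'\le T$ and use Setting~\ref{set2} with $\eta=t'-t$. Since
$S_N(\mathbf0,\mathbf0)=b$, Proposition~\ref{step} shows for all $k\le n$ that
\[
S_{m^k}\bigl(\cX^{N,0,0}_{0,\bt},X^{0,0}_{0,\bt}\bigr)\le Kb\le K^{-k-1}A .
\]
These inputs are functions of $W^0$, which is independent of every $\cG_\ell$,
including $\cG_0$. Theorem~\ref{mlp} with $k=n-\ell$ and Lemma~\ref{ulem}(iii) now give
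\begin{equation}\label{incr}
\max\Bigl\{\|E_\ell(t)\|_p,\ \|E_\ell(t')\|_p,\
\frac{\|E_\ell(t)-E_\ell(t')\|_p}{\sqrt{t'-t}}\Bigr\}\le\Gamma m^{(\ell-n)/2}.
\end{equation}
The value $(\sL_JE_\ell)(t)$ is a convex combination of values of $E_\ell$ at
times within $T/J$ of $t$. Hence \eqref{incr} implies
$\|(\sL_JE_\ell)(t)-E_\ell(t)\|_p\le\sqrt T\,\Gamma N^{-1/2}$ for all $t\in[0,T]$
and $J\ge m^\ell$. By telescoping,
\[
\sY^{n,m}-\sL_NY=\sL_mE_0+\sum_{\ell=1}^{n-1}(\sL_{m^{\ell+1}}-\sL_{m^\ell})E_\ell ,
\]
so at every fixed time this process has $L^p$-norm $\lesssim n\Gamma N^{-1/2}$. It
is affine between the nodes $kT/N$, and its modulus is thus maximal at one of them.
The inequality $\|\max_{i\le J}|\chi_i|\|_p\le J^{1/p}\max_{i\le J}\|\chi_i\|_p$ gives
\[
\bigl\|\sup\nolimits_t|\sY^{n,m}_t-(\sL_NY)_t|\bigr\|_p\lesssim n\Gamma N^{1/p-1/2}.
\]
On a grid interval $[r,r+T/N]$ the process $|\sL_NY-Y|$ is bounded by
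$2\sup_{v\in[r,r+T/N]}|Y_v-Y_r|$. By Lemma~\ref{ulem}(ii)--(iii) and
Lemma~\ref{sdelem}(i) this has $L^p$-norm $\lesssim b^2N^{-1/2}$. The same
inequality for the maximum gives
$\|\sup_t|(\sL_NY)_t-Y_t|\|_p\lesssim b^2N^{1/p-1/2}$. Adding the two estimates
and inserting the definition of $\Gamma$ proves the theorem.
\end{proof}

We turn to the cost. Let $\mathcal C_{d,k,m}$ be the cost of one value of
$U^{d,\theta}_{k,m}$. Apart from its recursive calls, a bracket of level $\ell$ in
\eqref{U} needs one uniform random variable, a Brownian motion at no more than
$m^\ell+2$ times, and at most $4m^\ell+4$ function evaluations. With
$\alpha_d=12d$ we thus have $\mathcal C_{d,0,m}=0$ and
\begin{align}
\mathcal C_{d,k,m}&\le\sum_{\ell=0}^{k-1}m^{k-\ell}
\bigl(\alpha_dm^\ell+\mathcal C_{d,\ell,m}+\mathbf 1_\N(\ell)\,\mathcal C_{d,\ell-1,m}\bigr),
\label{cost1}\\
\cost_{d,n,m}&\le\alpha_d(m^n+1)+\sum_{\ell=0}^{n-1}(m^{\ell+1}+1)\,\mathcal C_{d,n-\ell,m}.
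\label{cost2}
\end{align}
We use only these inequalities and the polynomial growth of $\alpha_d$, so the
abstract cost model of \cite[Corollary~5.2]{HN22} is covered as well.

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{cost1} the numbers $x_k=\mathcal C_{d,k,m}/(\alpha_dm^k)$ satisfy
$x_k\le\sum_{\ell<k}(1+2x_\ell)$, whence $x_k\le(3^k-1)/2$ by induction. This and
\eqref{cost2} show
\[
\cost_{d,n,m}\le\alpha_dm^{n+1}\Bigl(2+\sum_{k=1}^n3^k\Bigr)\le\alpha_d(3m)^{n+1}.
\]
Choose $p\ge q$ so large that $\beta=1/2-1/p$ satisfies $(2+\delta)\beta>1$.
Setting~\ref{set1} holds for every $d$ with $2c$ in place of $c$ and with
$b=b_d=1+(2+1/T)cd^c$. By Theorem~\ref{path}, the error of $\sY^{d,n,M(n)}$ in
\eqref{claim} is at most $b_d^4e_n$, and its cost is at most $\alpha_dw_n$, where
\[
e_n=C^n\sqrt{M(n)}\,e^{TM(n)^p}M(n)^{-\beta n}\qquad\text{and}\qquad w_n=(3M(n))^{n+1}
\]
do not depend on $d$. Since $M(n)\to\infty$, $M(n)^p=o(n)$, and
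$M(n+1)/M(n)\to1$, we have
\[
\log e_n=-(\beta+o(1))\,n\log M(n),\qquad\log w_{n+1}=(1+o(1))\,n\log M(n).
\]
Therefore $e_n\to0$ and $Q=w_1+\sup_{n\in\N}w_{n+1}e_n^{2+\delta}<\infty$.

Let $\mathsf n=\mathsf n(d,\eps)$ be the least natural number such that
$b_d^4e_n<\eps$ for all $n\ge\mathsf n$. Then the first inequality in
\eqref{claim} holds. By minimality, either $\mathsf n=1$ or
$\eps\le b_d^4e_{\mathsf n-1}$. In both cases
\[
\eps^{2+\delta}\,\cost_{d,\mathsf n,M(\mathsf n)}
\le\eps^{2+\delta}\alpha_dw_{\mathsf n}\le Q\,\alpha_d\,b_d^{4(2+\delta)} .
\]
The right-hand side grows polynomially in $d$, which proves Theorem~\ref{main}.
\end{proof}

\section{Counterexamples to the uncorrected statement}\label{sec6}

Under the hypotheses printed in \cite[Theorem~1.1]{HN22}, Setting~\ref{set1} still
holds for each $d$, with $c$ and $b$ depending on $d$. The proof above then gives
\eqref{claim} with a finite $d$-dependent constant in place of $\gamma d^\gamma$.
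The next proposition shows in particular that this constant need not be
polynomial in $d$.

\begin{proposition}\label{counter}
Theorem~\ref{main} with $q=2$ becomes false if any one of the corrections (a), (b),
(c) is omitted.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{counter}]
We have $\sY^{d,n,m}_0=U^{d,0}_{n,m}(0,0)$, and the level $\ell=0$ of \eqref{U}
alone contains $m^n$ evaluations of $g_d$. Hence $\cost_{d,n,M(n)}\ge M(n)^n$,
which is at least $2^n$ for $n\ge3$. So the cost is unbounded in $n$, and (a)
cannot be omitted. In the remaining two examples let $T=c=1$ and $\eps=1/2$.

For (b) take $\mu_d=0$, $\sigma_d=0$, $f_d(w)=w$, and $g_d\equiv d!$. Then
$Y^d_0=d!\,e$. Taking expectations in \eqref{U} gives
$\E[U^{d,0}_{n,m}(t,0)]=d!+\int_t^1\E[U^{d,0}_{n-1,m}(r,0)]\,dr$ for $n\ge1$, so
that $\E[\sY^{d,n,m}_0]=d!\sum_{k<n}1/k!$. The error is thus at least $d!/n!$. An
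error below $\eps$ forces $n>d$, and hence a cost of at least $2^d$ if $d\ge2$.

For (c) take $f_d=0$, $\sigma_d=0$, $g_d(x)=x_1$, and
$\mu_d(x)=(d(x_1+1),0,\ldots,0)$. Then $Y^d_0=e^d-1$, while \eqref{U} telescopes to
$\sY^{d,n,m}_0=(1+d/N)^N-1$ with $N=m^{n-1}$. Since
$\binom NkN^{-k}\le(1-1/N)/k!$ for $k\ge2$, the error is at least $(e^d-1-d)/N$.
An error below $\eps$ forces a cost of at least $N\ge e^d-1-d$.
\end{proof}

\end{document}
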